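\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\alg[1]{{\mathbf{#1}}}
\newcommand\var[1]{{\mathcal{#1}}}
\newcommand\Vid{{\mathcal V}^{\mathrm{id}}}
\DeclareMathOperator{\Cg}{Cg}
\renewcommand\phi{\varphi}

\begin{document}

\title[Modularity, distributivity and subdirectly irreducible algebras]
{Congruence modularity and distributivity are determined by subdirectly irreducible algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 08B10; Secondary 08B26, 08B05, 08A40}

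\begin{abstract}
We prove that a variety is congruence distributive as soon as each of its subdirectly irreducible members generates a congruence distributive variety, even if constants may be added first. The same holds for congruence modularity and for being congruence $n$-permutable for some~$n$. No finiteness or uniformity is assumed. In particular, a residually finite variety whose finite algebras are congruence distributive is congruence distributive. This answers a question of Kaarli and McKenzie from 1997. We also deduce that locally affine complete varieties are congruence distributive, and that semisimple varieties satisfying a nontrivial congruence identity are congruence modular.
\end{abstract}

\maketitle

\section{Introduction}
An algebra is \emph{subdirectly irreducible} if it has a least nonzero congruence, its \emph{monolith}. A variety is \emph{residually finite} if all its subdirectly irreducible members are finite. By Birkhoff's theorem, identities can be tested in subdirectly irreducible algebras. This does not mean that Maltsev conditions can be tested there one algebra at a time, because the witnessing terms, and even their number, may vary from algebra to algebra. Congruence permutability, for instance, cannot be tested in this way; see Proposition~\ref{propperm}.

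For congruence distributivity, the issue arose in the study of polynomial completeness. K.~Kaarli and R.~McKenzie~\cite{KM} proved that affine complete varieties are congruence distributive. They also studied residually finite varieties whose finite algebras are congruence distributive, and left open whether every such variety is congruence distributive. The question reappears as Problem~2.2 of the Budapest problem list~\cite{problems}, which asks for a residually finite variety that is not congruence distributive although all its finitely generated subvarieties are.

Three earlier results are closely related to the present paper. D.~Hobby and R.~McKenzie~\cite[Chapter~8]{HM} characterized congruence modularity and distributivity of \emph{locally finite} varieties by the polynomial structure of their finite members. K.\,A.~Kearnes and E.\,W.~Kiss~\cite{KK} proved that a \emph{residually small} variety is congruence modular if it satisfies a nontrivial congruence identity; here one identity must hold throughout the variety. J.~Opr\v sal~\cite{Oprsal} showed that in an \emph{idempotent} variety a failure of modularity is witnessed by a special congruence of a product of two algebras, called a modularity blocker.

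We characterize congruence modularity and distributivity of an \emph{arbitrary} variety by conditions on the tolerances and binary polynomials of its individual subdirectly irreducible members. The question of Kaarli and McKenzie is answered affirmatively in Corollary~\ref{corRF}. Since the characterization does not restrict the size of subdirectly irreducible algebras, it also extends their distributivity theorem to locally affine complete varieties, and gives a counterpart of the theorem of Kearnes and Kiss for semisimple varieties. The final section deals with permutability conditions.

\section{Characterizing modularity and distributivity}
All operations are finitary, but there may be infinitely many of them. A \emph{tolerance} of $\alg A$ is a reflexive and symmetric subuniverse of $\alg A^2$. It is \emph{nontrivial} if it differs from the equality relation~$0$. A congruence $\alpha$ is \emph{abelian} if
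\[
p(\bar u,\bar w)=p(\bar u,\bar z)\quad\text{implies}\quad p(\bar v,\bar w)=p(\bar v,\bar z)
\]
for every polynomial $p$ and all tuples with $(u_i,v_i),(w_j,z_j)\in\alpha$. An algebra is abelian if its largest congruence is. We write $\alg A^+$ for the expansion of $\alg A$ by a constant for each element. The algebras $\alg A$ and $\alg A^+$ have the same congruences, tolerances, and polynomials.

Consider the following conditions on a subdirectly irreducible algebra $\alg S$ with monolith~$\mu$.
\begin{itemize}
\item[(T)] The intersection of any two nontrivial tolerances of $\alg S$ is nontrivial.
\item[(M)] For every $(e,f)\in\mu$ with $e\ne f$, there is a binary polynomial $g$ of $\alg S$ such that
\begin{equation}\label{eqM}
g(e,f)\ne g(f,f),\quad\text{and}\quad\bigl(\,g(e,e)=g(f,f)\ \text{ or }\ g(f,e)=g(e,f)\,\bigr).
\end{equation}
\end{itemize}
These conditions appear in both of our main results.

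\begin{theorem}\label{thmmod}
The following are equivalent for every variety $\var V$.
\begin{enumeratei}
\item $\var V$ is congruence modular.
\item For each subdirectly irreducible $\alg S\in\var V$, the algebra $\alg S^+$ generates a congruence modular variety.
\item Each subdirectly irreducible member of $\var V$ satisfies \textup{(T)} and \textup{(M)}.
\end{enumeratei}
\end{theorem}

\begin{theorem}\label{thmdist}
The following are equivalent for every variety $\var V$.
\begin{enumeratei}
\item $\var V$ is congruence distributive.
\item For each subdirectly irreducible $\alg S\in\var V$, the algebra $\alg S^+$ generates a congruence distributive variety.
\item Each subdirectly irreducible member of $\var V$ satisfies \textup{(T)} and \textup{(M)}, and has a nonabelian monolith.
\end{enumeratei}
\end{theorem}

If $\alg S$ generates a congruence modular (distributive) variety, then so does $\alg S^+$, as the same terms witness the Maltsev condition. Hence both theorems remain true with $\alg S$ in place of $\alg S^+$.

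\section{Proving the characterizations}
We use three lemmas. The first reads off \eqref{eqM} from the usual Maltsev conditions. The second relates the subdirectly irreducible members of a variety to those of its idempotent reduct. The third finds a subdirectly irreducible witness of nonmodularity in an idempotent variety.

\begin{lemma}\label{lemterms}
Let $e$ and $f$ be distinct elements of an algebra in a congruence modular variety. Then some binary polynomial $g$ satisfies \eqref{eqM}. If the variety is congruence distributive, then we may also require $g(e,e)=g(f,e)$.
\end{lemma}

\begin{proof}
By H.\,P.~Gumm~\cite{Gumm}, the variety has ternary terms $d_0,\dots,d_k,p$ such that
\begin{gather*}
d_0(x,y,z)\approx x,\qquad d_i(x,y,x)\approx x\quad(i\le k),\\
d_k(x,y,y)\approx p(x,y,y),\qquad p(x,x,y)\approx y,
\end{gather*}
and for each $i<k$ one of the identities $d_i(x,x,y)\approx d_{i+1}(x,x,y)$ and $d_i(x,y,y)\approx d_{i+1}(x,y,y)$ holds. In the distributive case we can take $d_k(x,y,z)\approx p(x,y,z)\approx z$, by B.~J\'onsson~\cite{Jonsson}.

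Put $g_i(y,z)=d_i(e,y,z)$, so that $g_i(e,e)=g_i(f,e)=e$. Suppose first that some $g_i$ is not constant on $\{e,f\}^2$; in the distributive case this is true of~$g_k$. Take the least such~$i$. Then $i>0$, and the identity connecting $d_{i-1}$ and $d_i$ shows that one of $g_i(e,f)$ and $g_i(f,f)$ equals~$e$. The other one does not, so $g=g_i$ has all the required properties.

If every $g_i$ is constant on $\{e,f\}^2$, then $g(y,z)=p(e,y,z)$ satisfies $g(e,e)=e$, $g(f,f)=g_k(f,f)=e$, and $g(e,f)=f$.
\end{proof}

A term $t$ of positive arity is \emph{idempotent} in $\var V$ if $\var V$ satisfies $t(x,\dots,x)\approx x$. The \emph{idempotent reduct} of an algebra in $\var V$ has these terms as its basic operations. Let $\Vid$ be the variety generated by all such reducts. Every identity of $\var V$ between idempotent terms holds in $\Vid$, and conversely. Since the terms in the preceding proof are idempotent and characterize modularity, $\var V$ is congruence modular if and only if $\Vid$ is.

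The next proof uses the familiar device of regarding a free algebra of $\Vid$ as a congruence class of a free algebra of $\var V$; compare \cite[Chapter~9]{HM} and~\cite{KK}. Its conclusion is that a system of equalities and \emph{one} inequality between the values of a \emph{single} polynomial can be transferred.

\begin{lemma}\label{lemtransfer}
Let $\alg E\in\Vid$ be subdirectly irreducible, and let $(a,b)$ be a pair of distinct elements in its monolith. Then $\alg E$ is a subalgebra of the idempotent reduct of a subdirectly irreducible algebra $\alg S\in\var V$ with the following properties.
\begin{enumeratei}
\item The pair $(a,b)$ belongs to the monolith of $\alg S$.
\item Let $p$ be an $n$-ary polynomial of $\alg S$, and let $\bar u,\bar v\in E^n$ satisfy $p(\bar u)\ne p(\bar v)$. Then $\alg E$ has an $n$-ary polynomial $p'$ such that $p'(\bar u)\ne p'(\bar v)$ and, for all $\bar w,\bar z\in E^n$,
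\[
p(\bar w)=p(\bar z)\quad\text{implies}\quad p'(\bar w)=p'(\bar z).
\]
\end{enumeratei}
\end{lemma}

\begin{proof}
Let $\alg G$ be the free algebra of $\var V$ whose set of free generators is~$E$. Map $\alg G$ onto the free algebra on one generator $x$ by sending every member of $E$ to~$x$. Let $\sigma$ be the kernel of this homomorphism, and let $I$ be the preimage of~$x$. Thus $I$ is the $\sigma$-class containing $E$, and it consists of the elements $t^{\alg G}(\bar c)$ with $t$ idempotent and $\bar c$ a tuple from~$E$. It is the universe of a subalgebra $\alg I$ of the idempotent reduct of~$\alg G$. As $\alg E\in\Vid$, the rule $t^{\alg G}(\bar c)\mapsto t^{\alg E}(\bar c)$ defines a homomorphism $\pi\colon\alg I\to\alg E$ that is the identity on~$E$. We claim the following.
\begin{itemize}
\item[$(*)$] If an $n$-ary polynomial $r$ of $\alg G$ maps some tuple of $I^n$ into $I$, then $r(I^n)\subseteq I$, and $\alg E$ has a polynomial $r'$ such that $\pi(r(\bar w))=r'(\pi(\bar w))$ for all $\bar w\in I^n$.
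\end{itemize}
Indeed, write $r(\bar z)=t^{\alg G}(\bar z,\bar c)$, where $t$ is a term and $\bar c$ is a tuple of free generators. Passing to the one-generated free algebra, the hypothesis gives $t(x,\dots,x)=x$. So $t$ is idempotent, and we can take $r'(\bar z)=t^{\alg E}(\bar z,\bar c)$.

For $(u,v)\in\sigma$ and a unary polynomial $q$ of $\alg G$, we have $q(u)\in I$ if and only if $q(v)\in I$. Let $\psi$ be the set of those $(u,v)\in\sigma$ for which
\[
\pi(q(u))=\pi(q(v))\quad\text{for every unary polynomial $q$ of $\alg G$ with $q(u)\in I$.}
\]
This is an equivalence relation preserved by unary polynomials, hence a congruence of~$\alg G$. Taking $q$ to be the identity map gives $\psi\cap I^2\subseteq\ker\pi$, and $(*)$ gives the reverse inclusion. In particular, $(a,b)\notin\psi$.

By Zorn's lemma, choose a congruence $\theta\supseteq\psi$ of $\alg G$ maximal with respect to $(a,b)\notin\theta$. Then $\alg S=\alg G/\theta$ is subdirectly irreducible, and its monolith contains $(a/\theta,b/\theta)$. The relation $\theta\cap I^2$ is a congruence of $\alg I$ that contains $\ker\pi$ but not $(a,b)$. Since every nonzero congruence of $\alg E\cong\alg I/\ker\pi$ contains $(a,b)$, it follows that
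\begin{equation}\label{eqtheta}
\theta\cap I^2=\ker\pi.
\end{equation}
Therefore $c\mapsto c/\theta$ embeds $\alg E$ into the idempotent reduct of $\alg S$. Identifying $\alg E$ with its image, we obtain~(i).

To prove (ii), lift $p$ to a polynomial $\hat p$ of $\alg G$, and regard $\bar u$ and $\bar v$ as tuples of free generators. The pair $(\hat p(\bar u),\hat p(\bar v))$ belongs to $\sigma$. It does not belong to $\theta$, and so it does not belong to~$\psi$. Hence $\alg G$ has a unary polynomial $q$ such that $r=q\circ\hat p$ satisfies
\[
r(\bar u),\,r(\bar v)\in I\quad\text{and}\quad \pi(r(\bar u))\ne\pi(r(\bar v)).
\]
Let $p'$ be the polynomial of $\alg E$ that $(*)$ assigns to~$r$. Then $p'(\bar u)\ne p'(\bar v)$. If $\bar w,\bar z\in E^n$ and $p(\bar w)=p(\bar z)$, then $(r(\bar w),r(\bar z))\in\theta\cap I^2$, and \eqref{eqtheta} yields $p'(\bar w)=p'(\bar z)$.
\end{proof}

The first step of the next proof is a version of the construction of modularity blockers in J.~Opr\v sal~\cite[Lemma~4.8]{Oprsal}; we include it because we need one factor to be simple. The remaining steps make the witness subdirectly irreducible. They use the observation that a surjective homomorphism maps congruences to tolerances; see E.~Fried and G.~Gr\"atzer~\cite{FG}, and G.~Cz\'edli and E.\,W.~Kiss~\cite{CzK}.

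\begin{lemma}\label{lemidem}
An idempotent variety $\var W$ that is not congruence modular contains an algebra $\alg E$ of one of the following two kinds.
\begin{enumeratea}
\item $E=\{e,f\}$ has two elements, and the basic operations of $\alg E$ are term operations of the semilattice on $E$ in which $e\wedge f=f$.
\item $\alg E$ is subdirectly irreducible with monolith $\nu$, and it has a tolerance $\tau$ and elements $a,b,c$ such that
\[
\nu\cap\tau=0,\qquad a\ne b,\qquad (a,b)\in\nu,\qquad (a,c),(c,b)\in\tau.
\]
\end{enumeratea}
\end{lemma}

\begin{proof}
Assume that $\var W$ has no member of kind~(a).

\smallskip\noindent\emph{Step 1: a congruence that collapses some fibers but not all.}
Let $\alg F$ and $\alg H$ be free in $\var W$ over $\{x_0,x_1\}$ and $\{x_{00},x_{01},x_{10},x_{11}\}$, respectively. Define $\phi\colon\alg H\to\alg F\times\alg F$ by $\phi(x_{ij})=(x_i,x_j)$. This map is surjective, since idempotence gives
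\[
\phi\bigl(s(t(x_{00},x_{01}),t(x_{10},x_{11}))\bigr)=\bigl(s(x_0,x_1),t(x_0,x_1)\bigr)
\]
for all binary terms $s$ and~$t$. Its kernel is $\alpha\cap\beta$, where
\[
\alpha=\Cg(x_{00},x_{01})\vee\Cg(x_{10},x_{11}),\qquad
\beta=\Cg(x_{00},x_{10})\vee\Cg(x_{01},x_{11}).
\]
By A.~Day~\cite{Day}, the condition $(x_{10},x_{11})\in(\alpha\cap\beta)\vee\Cg(x_{00},x_{01})$ is equivalent to the congruence modularity of~$\var W$. Hence the congruence
\[
\gamma=\Cg\bigl((x_0,x_0),(x_0,x_1)\bigr)
\]
of $\alg F\times\alg F$ does not contain $\bigl((x_1,x_0),(x_1,x_1)\bigr)$.

For $u\in F$, let $\gamma^u=\{(v,w):((u,v),(u,w))\in\gamma\}$. By idempotence, the \emph{fiber} $\{u\}\times F$ is a subalgebra isomorphic to $\alg F$, so $\gamma^u$ is a congruence of~$\alg F$. Idempotence also gives $\Cg(x_0,x_1)=F^2$. Thus $\gamma^{x_0}=F^2$, while $(x_0,x_1)\notin\gamma^{x_1}$. Choose a congruence $\kappa\supseteq\gamma^{x_1}$ maximal with respect to omitting $(x_0,x_1)$. Then $\alg B=\alg F/\kappa$ is a simple algebra with more than one element.

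Both $\gamma$ and $0\times\kappa$ relate only elements of the same fiber, so their join is computed fiber by fiber. This join induces $F^2$ on the fiber over $x_0$, and $\kappa$ on the fiber over~$x_1$. Consequently, $\alg F\times\alg B$ has a congruence $\theta_0$ that collapses $\{x_0\}\times B$ but not $\{x_1\}\times B$.

\smallskip\noindent\emph{Step 2: ideals.}
Call the $i$-th place of a basic operation $t$ \emph{essential} if $t^{\alg B}$ depends on its $i$-th argument. A subset $U$ of an algebra $\alg C\in\var W$ will be called an \emph{ideal} if $t(u_1,\dots,u_n)\in U$ whenever $u_i\in U$ for some essential place $i$ of~$t$. Unions of ideals are ideals, and so are their images and preimages under surjective homomorphisms.

For a congruence $\theta$ of $\alg C\times\alg B$, let $U(\theta)$ be the set of those $u\in C$ for which $\theta$ collapses $\{u\}\times B$. Since $\alg B$ is simple, $\theta$ is the equality relation on every other fiber. The set $U(\theta)$ is an ideal. Indeed, let $i$ be an essential place of $t$, and let $u_i\in U(\theta)$. Choose $\bar r,\bar s\in B^n$ that differ only at place $i$ and satisfy $t(\bar r)\ne t(\bar s)$. Then $\theta$ relates $(t(\bar u),t(\bar r))$ and $(t(\bar u),t(\bar s))$, whence $t(\bar u)\in U(\theta)$.

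Conversely, if $U$ is an ideal of $\alg C$, then the equivalence relation
\[
\gamma_U=\bigl\{\bigl((u,r),(u,s)\bigr): u\in U\text{ or }r=s\bigr\}
\]
is a congruence of $\alg C\times\alg B$. To see this, change the $i$-th argument of a basic operation from $(u,r)$ to $(u,s)$, where $u\in U$. The first coordinate of the result does not change. If the place is essential, then this coordinate lies in $U$. Otherwise the second coordinate does not change either.

Let $U_0$ be the union of all ideals of $\alg F$ that omit $x_1$. It contains $U(\theta_0)$, and hence~$x_0$. Say that a symmetric relation \emph{saturates} a set if it relates no element of the set to an element outside it. The join $\rho$ of all congruences of $\alg F$ saturating $U_0$ again saturates~$U_0$. Put $\alg A=\alg F/\rho$, $U=U_0/\rho$, and $y_i=x_i/\rho$. Then $y_0\in U$, and
\begin{gather}
\text{$U$ is the largest ideal of $\alg A$ that omits $y_1$;}\label{eqlargest}\\
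\text{no nonzero congruence of $\alg A$ saturates $U$.}\label{eqsat}
\end{gather}

\smallskip\noindent\emph{Step 3: the algebra $\alg E=(\alg A\times\alg B)/\gamma_U$ is subdirectly irreducible.}
Let $\theta\supseteq\gamma_U$ be a congruence of $\alg A\times\alg B$ with $y_1\notin U(\theta)$. We show that $\theta=\gamma_U$. By \eqref{eqlargest}, $U(\theta)=U$.

Suppose that $(u,r)\mathrel\theta(v,f)$, where $u\in U$, $v\in A\setminus U$, and $r,f\in B$. Consider an essential place of a basic operation $t$; to simplify notation, let it be the first place. Then $w=t(u,v,\dots,v)$ belongs to~$U$. For all $s_2,\dots,s_n\in B$, we obtain
\begin{align*}
\bigl(v,t(f,s_2,\dots,s_n)\bigr)&\mathrel\theta\bigl(w,t(r,s_2,\dots,s_n)\bigr)\\
&\mathrel\theta\bigl(w,t(r,f,\dots,f)\bigr)\mathrel\theta\bigl(v,t(f,f,\dots,f)\bigr)=(v,f).
\end{align*}
As $v\notin U(\theta)$, this gives $t(f,s_2,\dots,s_n)=f$. So every basic operation of $\alg B$ takes the value $f$ if $f$ occurs at an essential place. Pick $e\in B\setminus\{f\}$. By idempotence, each basic operation has an essential place, and takes the value $e$ if $e$ occurs at all of them. Hence $\{e,f\}$ is a subalgebra of $\alg B$ on which every basic operation is the meet of its essential arguments. This is an algebra of kind~(a), contrary to our assumption.

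Therefore the image of $\theta$ under the projection onto $\alg A$ is a tolerance that saturates~$U$. Its transitive closure is a congruence that saturates $U$, and so it is $0$ by~\eqref{eqsat}. Thus $\theta$ relates only elements of the same fiber. Together with $U(\theta)=U$, this proves $\theta=\gamma_U$.

We have shown that every congruence strictly above $\gamma_U$ collapses $\{y_1\}\times B$. Fix distinct $r,s\in B$, and let $a,b\in E$ be the classes of $(y_1,r)$ and $(y_1,s)$. Then $a\ne b$, the algebra $\alg E$ is subdirectly irreducible, and its monolith is $\nu=\Cg(a,b)$.

\smallskip\noindent\emph{Step 4: the tolerance.}
Let $\eta_A$ and $\eta_B$ be the kernels of the projections of $\alg A\times\alg B$ onto $\alg A$ and $\alg B$. Let $\tau$ be the image of $\eta_B$ in $\alg E$; it is a tolerance. Let $c\in E$ be the class $\{y_0\}\times B$. Since this class contains $(y_0,r)$ and $(y_0,s)$, we have $(a,c),(c,b)\in\tau$.

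Finally, $\nu\subseteq\eta_A/\gamma_U$. Two distinct elements of $E$ related by $\eta_A/\gamma_U$ are singleton classes $\{(v,r')\}$ and $\{(v,s')\}$ with $v\notin U$ and $r'\ne s'$. Such classes are not related by $\tau$. Hence $\nu\cap\tau=0$, and $\alg E$ is of kind~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmod}]
Condition (i) implies (ii), because adding constants preserves the Maltsev condition.

Assume (ii), and let $\alg S\in\var V$ be subdirectly irreducible. Lemma~\ref{lemterms}, applied to $\alg S^+$, gives~(M). In a congruence modular variety, any two tolerances satisfy $(\tau_1\cap\tau_2)^*=\tau_1^*\cap\tau_2^*$, where $^*$ denotes transitive closure; see G.~Cz\'edli, E.\,K.~Horv\'ath and P.~Lipparini~\cite{CzHL}. If $\tau_1$ and $\tau_2$ are nontrivial tolerances of $\alg S^+$, then the right-hand side contains the monolith. This gives~(T). Thus (ii) implies~(iii).

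Now assume (iii), and suppose that $\var V$ is not congruence modular. Then neither is $\Vid$. Take $\alg E\in\Vid$ from Lemma~\ref{lemidem}.

Suppose first that $\alg E$ is of kind~(a). Apply Lemma~\ref{lemtransfer} to $\alg E$ and the pair $(e,f)$. By (M), the resulting algebra $\alg S$ has a polynomial satisfying~\eqref{eqM}. By Lemma~\ref{lemtransfer}(ii), $\alg E$ also has such a polynomial, say~$g'$. A binary polynomial of $\alg E$ is a constant, a projection, or the meet. Among these, only the first projection satisfies $g'(e,f)\ne g'(f,f)$, and it satisfies neither of the equalities in~\eqref{eqM}. This is a contradiction.

So $\alg E$ is of kind~(b). Apply Lemma~\ref{lemtransfer} to $\alg E$ and $(a,b)$, and let $\mu$ be the monolith of the resulting algebra~$\alg S$. Note that $a\ne c$, since $(c,b)\in\tau$ and $(a,b)\notin\tau$. By (T), the tolerances of $\alg S$ generated by $(a,b)$ and by $(a,c)$ have a common pair $(e,f)$ with $e\ne f$. The tolerance generated by a pair is the subalgebra of $\alg S^2$ generated by this pair, its reverse, and the diagonal. Hence $\alg S$ has binary polynomials $p$ and $q$ such that
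\[
e=p(a,b)=q(a,c),\qquad f=p(b,a)=q(c,a).
\]
In particular $(e,f)\in\mu$, so (M) provides a polynomial $g$ satisfying~\eqref{eqM}. Define
\[
h(z_1,z_2,z_3,z_4)=g\bigl(p(z_1,z_2),q(z_3,z_4)\bigr).
\]
Then
\begin{align*}
h(a,b,a,c)&=g(e,e),& h(a,b,c,a)&=g(e,f),\\
h(b,a,a,c)&=g(f,e),& h(b,a,c,a)&=g(f,f).
\end{align*}
By Lemma~\ref{lemtransfer}(ii), $\alg E$ has a polynomial $h'$ such that the elements
\[
u=h'(a,b,c,a)\quad\text{and}\quad v=h'(b,a,c,a)
\]
are distinct, and either $h'(a,b,a,c)=v$ or $h'(b,a,a,c)=u$. Since $(a,b)\in\nu$, we have $(u,v)\in\nu$. On the other hand, $(u,v)$ equals
\[
\bigl(h'(a,b,c,a),h'(a,b,a,c)\bigr)\quad\text{or}\quad\bigl(h'(b,a,a,c),h'(b,a,c,a)\bigr),
\]
and both pairs belong to $\tau$ because $(a,c)\in\tau$. This contradicts $\nu\cap\tau=0$. Hence (iii) implies~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdist}]
As before, (i) implies~(ii). If (ii) holds, then (T) and (M) follow from Theorem~\ref{thmmod}. Moreover, for a pair $(e,f)$ of distinct elements in the monolith, Lemma~\ref{lemterms} gives a polynomial $g$ with $g(e,e)=g(f,e)$ and $g(e,f)\ne g(f,f)$. So the monolith is not abelian, and (iii) holds.

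Assume (iii). By Theorem~\ref{thmmod}, $\var V$ is congruence modular, and a standard commutator argument finishes the proof. We recall from R.~Freese and R.~McKenzie~\cite{FM} that in a congruence modular variety the commutator distributes over joins in each argument, that $[\alpha,\beta]\subseteq\alpha\cap\beta$, and that for $\theta\subseteq\delta$ the congruence $\delta/\theta$ is abelian if and only if $[\delta,\delta]\subseteq\theta$.

Suppose that $(a,b)\in\alpha\setminus[\alpha,\alpha]$ for a congruence $\alpha$ of some $\alg A\in\var V$. Take a congruence $\theta\supseteq[\alpha,\alpha]$ maximal with respect to omitting $(a,b)$. Then $[\alpha\vee\theta,\alpha\vee\theta]\subseteq[\alpha,\alpha]\vee\theta=\theta$. So the subdirectly irreducible algebra $\alg A/\theta$ has a nonzero abelian congruence, and its monolith is abelian, contrary to~(iii). Therefore $[\alpha,\alpha]=\alpha$ for all congruences of all members of $\var V$. It follows that
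\[
\alpha\cap\beta=[\alpha\cap\beta,\alpha\cap\beta]\subseteq[\alpha,\beta]\subseteq\alpha\cap\beta.
\]
Thus intersection coincides with the commutator, and so it distributes over joins.
\end{proof}

\section{Applications}
We begin with the question of K.~Kaarli and R.~McKenzie~\cite{KM}. The following corollary also shows that the variety sought in \cite[Problem~2.2]{problems} does not exist.

\begin{corollary}\label{corRF}
If all finite members of a residually finite variety $\var V$ have distributive \textup(modular\textup) congruence lattices, then $\var V$ is congruence distributive \textup(modular\textup).
\end{corollary}

\begin{proof}
Let $\alg S\in\var V$ be subdirectly irreducible. Then $\alg S$ is finite, so the free algebras on three and on four generators in the variety generated by $\alg S$ are finite members of~$\var V$. A variety is congruence distributive if its three-generated free algebra is~\cite{Jonsson}, and it is congruence modular if its four-generated free algebra is~\cite{Day}. Hence $\alg S$ generates a congruence distributive (modular) variety, and we can use Theorem~\ref{thmdist} (Theorem~\ref{thmmod}).
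\end{proof}

An operation on the universe of an algebra is \emph{compatible} if it preserves all congruences. The algebra is \emph{affine complete} if every compatible operation is a polynomial. It is \emph{locally affine complete} if every compatible operation agrees with a suitable polynomial on any given finite set. A variety has one of these properties if all its members do.

Affine complete varieties are residually finite. In contrast, every arithmetical variety is locally affine complete, so locally affine complete varieties need not even be residually small; see K.~Kaarli and A.\,F.~Pixley~\cite{KP} for these facts. Nevertheless, the distributivity theorem of \cite{KM} extends to them, and only a small part of the hypothesis is needed.

\begin{corollary}\label{corLAC}
Every locally affine complete variety is congruence distributive. More generally, $\var V$ is congruence distributive provided that, in each of its subdirectly irreducible members, every binary compatible operation agrees with a suitable polynomial on any given set of at most four points.
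\end{corollary}

\begin{proof}
Let $\alg S\in\var V$ be subdirectly irreducible, and let $(e,f)$ be a pair of distinct elements in its monolith. Every map $S^2\to\{e,f\}$ is compatible, since every nonzero congruence contains $(e,f)$. Hence there is a polynomial $g$ with
\begin{equation}\label{eqLAC}
g(e,e)=g(f,e)=g(f,f)=e,\qquad g(e,f)=f.
\end{equation}
It witnesses (M), and shows that the monolith is not abelian.

If a tolerance $\tau$ contains a pair $(c,d)$ with $c\ne d$, take a polynomial $p$ with $p(c,c)=e$ and $p(d,d)=f$. Then $(e,f)\in\tau$. So all nontrivial tolerances contain $(e,f)$, and (T) holds. We have verified condition (iii) of Theorem~\ref{thmdist}.
\end{proof}

The word ``binary'' cannot be replaced by ``unary'' here. The variety of groups of exponent two is not congruence distributive, although every unary operation on its only subdirectly irreducible member, the two-element group, is a polynomial.

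A variety is \emph{semisimple} if its subdirectly irreducible members are simple. The next statement replaces residual smallness by semisimplicity in the theorem of K.\,A.~Kearnes and E.\,W.~Kiss quoted in the introduction.

\begin{corollary}\label{corSS}
A semisimple variety that satisfies a nontrivial congruence identity is congruence modular.
\end{corollary}

\begin{proof}
We use two known facts. A variety with a nontrivial congruence identity satisfies an idempotent Maltsev condition that fails in the variety of semilattices; see~\cite{KK}. In a variety satisfying such a condition, every abelian algebra is affine, and hence has a Maltsev term operation; this is due to K.\,A.~Kearnes and \'A.~Szendrei~\cite{KSz}.

Suppose that $\var V$ is a counterexample. By the first fact, $\Vid$ satisfies an idempotent Maltsev condition that fails in the two-element semilattice. So the algebra $\alg E\in\Vid$ given by Lemma~\ref{lemidem} is of kind~(b). Apply Lemma~\ref{lemtransfer} to $\alg E$ and $(a,b)$. The resulting algebra $\alg S$ is simple.

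Let $\zeta$ be the set of all $(s,s')\in S^2$ such that
\[
p(s,\bar w)=p(s,\bar z)\iff p(s',\bar w)=p(s',\bar z)
\]
for every polynomial $p$ of $\alg S$ and all tuples $\bar w,\bar z$ from $E$ with $(w_i,z_i)\in\tau$. This equivalence relation is preserved by unary polynomials, so it is a congruence of~$\alg S$. We claim that $(a,b)\in\zeta$. If not, then, after interchanging $a$ and $b$ if necessary, Lemma~\ref{lemtransfer}(ii) yields a polynomial $p'$ of $\alg E$ and tuples as above with
\[
p'(a,\bar w)=p'(a,\bar z)\quad\text{and}\quad p'(b,\bar w)\ne p'(b,\bar z).
\]
But then $\bigl(p'(b,\bar w),p'(b,\bar z)\bigr)\in\nu\cap\tau=0$, which is impossible. Thus $(a,b)\in\zeta$, and simplicity gives $\zeta=S^2$.

Polynomials of subalgebras of $\alg E$ are restrictions of polynomials of $\alg S$. Applying $\zeta=S^2$ to one argument at a time, we see that every subalgebra $\alg D$ of $\alg E$ with $D^2\subseteq\tau$ is abelian.

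Let $\alg D_1$ and $\alg D_2$ be the subalgebras of $\alg E$ generated by $\{a,c\}$ and $\{b,c\}$. By idempotence, the elements $\tau$-related to a fixed element form a subalgebra. Hence both $a$ and $c$ are $\tau$-related to all of $D_1$, and then so is every element of~$D_1$. That is, $D_1^2\subseteq\tau$, and similarly $D_2^2\subseteq\tau$. So $\alg D_1\times\alg D_2$ is abelian, and it has a Maltsev term $m$ by the second fact. Consequently,
\[
(a,b)=\bigl(m(a,c,c),m(c,c,b)\bigr)\in\tau,
\]
contradicting $\nu\cap\tau=0$.
\end{proof}

\section{Permutability conditions and subdirectly irreducible algebras}
Lemma~\ref{lemtransfer} can also be used for $n$-permutability, as long as $n$ is not prescribed. The relevant condition is obtained from \eqref{eqM} by keeping only the first alternative.

\begin{theorem}\label{thmperm}
The following are equivalent for every variety $\var V$.
\begin{enumeratei}
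\item $\var V$ is congruence $n$-permutable for some $n$.
\item For each subdirectly irreducible $\alg S\in\var V$, the algebra $\alg S^+$ generates a congruence $n$-permutable variety for some $n$, which may depend on~$\alg S$.
\item For each subdirectly irreducible $\alg S\in\var V$ and each pair $(e,f)$ of distinct elements in its monolith, $\alg S$ has a binary polynomial $g$ with $g(e,e)=g(f,f)\ne g(e,f)$.
\end{enumeratei}
\end{theorem}

\begin{proof}
By J.~Hagemann and A.~Mitschke~\cite{HaM}, a variety is $n$-permutable for some $n$ if and only if it has idempotent terms $p_1,\dots,p_k$ satisfying
\[
x\approx p_1(x,y,y),\qquad p_i(x,x,y)\approx p_{i+1}(x,y,y)\quad(i<k),\qquad p_k(x,x,y)\approx y.
\]
Thus (i) implies~(ii). Given such terms of $\alg S^+$ and distinct $e,f\in S$, take the least $i$ with $p_i(e,e,f)\ne e$. Then $p_i(e,f,f)=e$, and $g(y,z)=p_i(e,y,z)$ is as required in~(iii).

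Assume that (iii) holds and (i) fails. Then $\Vid$ is not $n$-permutable for any~$n$. M.~Valeriote and R.~Willard~\cite{VW} proved that such an idempotent variety is interpretable in the variety of distributive lattices. Hence $\Vid$ contains an algebra $\alg E$ on a two-element chain $e<f$ whose operations are monotone. By (iii) and Lemma~\ref{lemtransfer}, $\alg E$ has a polynomial $g'$ with $g'(e,e)=g'(f,f)\ne g'(e,f)$. This contradicts $g'(e,e)\le g'(e,f)\le g'(f,f)$.
\end{proof}

\begin{corollary}
Every locally affine complete variety is congruence $n$-permutable for some~$n$.
\end{corollary}

\begin{proof}
The polynomial in \eqref{eqLAC} satisfies condition (iii) of Theorem~\ref{thmperm}.
\end{proof}

We can now see that neither condition in Theorem~\ref{thmmod}(iii) can be omitted. The variety of semilattices is not congruence modular, and its only subdirectly irreducible member has two elements, so it satisfies~(T). Polin's variety is $4$-permutable but not congruence modular; see A.~Day and R.~Freese~\cite{DF}. By Theorem~\ref{thmperm}, all its subdirectly irreducible members satisfy~(M).

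For fixed $n$, and in particular for congruence permutability, there is no analogue of the above theorems. The following elementary example shows this.

\begin{proposition}\label{propperm}
For each $n\ge2$ there is a finitely generated variety that is not congruence $n$-permutable, although each of its subdirectly irreducible members is a two-element primal algebra.
\end{proposition}

\begin{proof}
Let $A=\{0,1,\dots,n\}$. For $1\le i\le n$, let $\eta_i$ be the equivalence relation with classes $\{0,\dots,i-1\}$ and $\{i,\dots,n\}$. The basic operations of $\alg A$ are all operations on $A$ that preserve every~$\eta_i$. They include the constants, so $\alg A$ has no proper subalgebra. They also include the median of the chain, so $\alg A$ generates a congruence distributive variety.

By J\'onsson's lemma~\cite{Jonsson}, each subdirectly irreducible member of this variety is isomorphic to $\alg A/\theta$ for a meet-irreducible congruence $\theta\ne A^2$. Since $\bigcap_i\eta_i=0$, distributivity gives $\theta\supseteq\eta_i$ for some $i$, and hence $\theta=\eta_i$. Any operation on $A/\eta_i$ lifts to an operation on $A$ with values in $\{i-1,i\}$. The lifted operation preserves every $\eta_j$, because $(i-1,i)\in\eta_j$ for $j\ne i$. Thus $\alg A/\eta_i$ is primal.

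Let $\alpha$ and $\beta$ be the intersections of the $\eta_i$ with even and with odd indices, respectively. The classes of $\alpha$ are $\{0,1\},\{2,3\},\dots$, and those of $\beta$ are $\{0\},\{1,2\},\{3,4\},\dots$. The pair $(0,n)$ belongs to the $n$-fold product $\alpha\circ\beta\circ\alpha\circ\cdots$ but not to the $n$-fold product $\beta\circ\alpha\circ\beta\circ\cdots$.
\end{proof}

In this example, permutability already fails in a finite algebra. We do not know whether Corollary~\ref{corRF} has a counterpart for permutability, that is, whether a residually finite variety must be congruence permutable if all its finite members are.

\end{document}
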